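\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Embeddings of critical graphs far below the Heawood bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun characterized the $(h-1)$-critical graphs that embed in a surface with Heawood number $h$. For all sufficiently large surfaces, we extend this to every $k\ge 0.756h$: a $k$-critical graph embeds if and only if it satisfies Euler's inequality. For graphs of independence number at most two, the range extends to $k\ge(1/\sqrt2+\eps)h$, which is best possible. Most of the work goes into computing the genus of graphs with many universal vertices. In particular, every large $k$-critical graph on at most $(3/2-\eps)k$ vertices meets the Euler lower bounds, and the constant $3/2$ is optimal.
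\end{abstract}

\section{Introduction}

A graph embedded in a closed surface of Euler genus $g\ge1$ has chromatic number at most the \emph{Heawood number}
$$h(g)=\left\lfloor\frac{7+\sqrt{1+24g}}{2}\right\rfloor.$$
By the Map Color Theorem \cite{Ringel}, this bound is attained except on the Klein bottle. To understand which graphs come close to it, one studies \emph{$k$-critical} graphs, the minimal graphs of chromatic number $k$. \v{S}krekovski \cite{Skr} proved that for fixed $c$ and large $g$, an embeddable $(h(g)-c)$-critical graph has at most $h(g)+1$ vertices. Sun \cite{Sun} settled the case $c=1$ for all $g\ge5$. His main step concerns the orientable genus $\gamma$ and the nonorientable genus $\tilde\gamma$ of one family:

\begin{theorem}[Sun \cite{Sun}]\label{thm-sun}
For $n\ge7$,
$$\gamma(K_n-C_5)=\left\lceil\frac{n^2-7n+2}{12}\right\rceil\quad\text{and}\quad\tilde\gamma(K_n-C_5)=\left\lceil\frac{n^2-7n+2}{6}\right\rceil.$$
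\end{theorem}

In other words, the only obstacle to embedding $K_n-C_5$ is Euler's inequality, which for a graph with $n$ vertices and $m$ edges reads
\begin{equation}\label{eq-euler}
m\le 3n-6+3g.
\end{equation}
Sun asked whether the case $c=2$ can be treated as well. We show that on large surfaces, $c$ can be as large as $0.244h(g)$. Here $\alpha(G)$ is the independence number, and $2/\sqrt7<0.756$.

\begin{theorem}\label{thm-surface}
For every $\eps>0$, the following holds for each closed surface of sufficiently large Euler genus $g$. Let $G$ be a $k$-critical graph such that either
\begin{itemize}
\item[(a)] $k\ge(2/\sqrt7+\eps)h(g)$, or
\item[(b)] $k\ge(1/\sqrt2+\eps)h(g)$ and $\alpha(G)\le2$.
\end{itemize}
Then $G$ embeds in the surface if and only if it satisfies \eqref{eq-euler}.
\end{theorem}

Call a graph \emph{Euler-tight} if both Euler lower bounds are exact, that is,
$$\gamma(G)=\left\lceil\frac{m-3n+6}{6}\right\rceil\quad\text{and}\quad\tilde\gamma(G)=\left\lceil\frac{m-3n+6}{3}\right\rceil.$$
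Such a graph embeds in every surface allowed by \eqref{eq-euler}. Theorem \ref{thm-surface} comes from the following result.

\begin{theorem}\label{thm-critical}
For every $\eps>0$ and sufficiently large $k$, a $k$-critical graph $G$ with $n$ vertices and $m$ edges is Euler-tight if either
\begin{itemize}
\item[(a)] $n\le(3/2-\eps)k$, or
\item[(b)] $m\le(1-\eps)k^2$ and $\alpha(G)\le2$.
\end{itemize}
\end{theorem}

Both parts of Theorem \ref{thm-critical} have optimal constants, and so does Theorem \ref{thm-surface}(b). We do not determine the best constant in Theorem \ref{thm-surface}(a), but we show that it is at least $1/\sqrt2$.

Criticality enters only through Gallai's description of small critical graphs as joins. A vertex is \emph{universal} if it is adjacent to all other vertices. It is \emph{nearly universal} if its component in the complement $\overline G$ has at most $\sqrt n$ vertices.

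\begin{theorem}\label{thm-main}
For every $\eps>0$, the following holds for sufficiently large $n$. Let $G$ have $n$ vertices, at least $\eps n$ of them universal, and suppose that either
\begin{itemize}
\item[(i)] at least $\max\{n/3,\Delta(\overline G)\}+\eps n$ vertices are nearly universal, or
\item[(ii)] $\alpha(G)\le2$.
\end{itemize}
Then $G$ is Euler-tight.
\end{theorem}

By (i), the 5-cycle in Theorem \ref{thm-sun} can be replaced by any graph on slightly fewer than half of the vertices:

\begin{corollary}\label{cor-join}
For every $\eps>0$ and sufficiently large $n$, if $H$ has at most $(1/2-\eps)n$ vertices and has $t$ edges, then
$$\gamma(K_n-H)=\left\lceil\frac{n^2-7n+12-2t}{12}\right\rceil\quad\text{and}\quad\tilde\gamma(K_n-H)=\left\lceil\frac{n^2-7n+12-2t}{6}\right\rceil.$$
\end{corollary}

This includes the two families that Sun singles out for $c=2$, once they are large. Theorem \ref{thm-main} is proved in Sections \ref{sec-patch}--\ref{sec-crosscap}. Section \ref{sec-critical} deduces the results on critical graphs and gives the extremal examples.

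Exact genus formulas for dense graphs have mostly been found one family at a time, by explicit constructions. Examples are joins of complete graphs with large edgeless graphs \cite{ES} or long cycles \cite{MR}, and complements of matchings \cite{SunMatch} or Hamiltonian cycles \cite{MU}. Mohar and Thomassen \cite{MT} asked whether large minimum degree forces a triangular embedding when the edge count allows one. Our graphs can have minimum degree close to $n/2$. This is well below $3n/4$, the threshold for fractional triangle decompositions \cite{DP}, so no minimum degree condition could give our results.

Several ingredients of the proof are borrowed. Jing and Mohar \cite{JM} used fractional triangle packings to approximate the genus of dense graphs. The study of such packings through dual edge weights is due to Garaschuk and to Delcourt and Postle (see \cite{DP}). To pass from approximate to exact embeddings, we adapt the iterative absorption method of Barber, K\"uhn, Lo and Osthus \cite{BKLO}. The octahedron flip in Section \ref{sec-orient} is the Pasch switch of design theory.

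\section{Background}

Graphs are simple, and $G+H$ is the join of $G$ and $H$. Embeddings are not required to be cellular. However, a connected graph that embeds with Euler genus $g$ has a cellular embedding of Euler genus at most $g$. By Euler's formula, a cellular embedding of Euler genus $g$ has \emph{excess}
\begin{equation}\label{eq-excess}
\sum_{\text{faces }C}(|C|-3)=3n-6+3g-m.
\end{equation}
This gives \eqref{eq-euler}. It also shows that a graph meeting either Euler lower bound has a cellular embedding of excess at most $5$.

A \emph{fractional triangle packing} assigns nonnegative weights to triangles so that the total weight, or \emph{load}, on each edge is at most $1$. The \emph{waste} of a graph is $m-3\nu^*$, where $\nu^*$ is the largest total weight of such a packing. We use the following results on packings.

\begin{theorem}[Haxell and R\"odl \cite{HR}, Yuster \cite{Yuster}]\label{thm-pack}
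Fix a $3$-chromatic graph $H$. Every graph on $n$ vertices has edge-disjoint copies of $H$ covering at least $3\nu^*-o(n^2)$ edges.
\end{theorem}

\begin{theorem}[Dross \cite{Dross}]\label{thm-dross}
For large $n$, every graph on $n$ vertices with minimum degree at least $0.91n$ has waste $0$.
\end{theorem}

\begin{theorem}[Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT}]\label{thm-latin}
Let $s$ be large. Consider a tripartite graph with parts of size $s$ in which every vertex has the same number of neighbors in the two other parts, and this number is at least $0.97s$. Then its edges decompose into triangles.
\end{theorem}

\begin{theorem}[Alon \cite{Alon}]\label{thm-alon}
A graph of maximum degree at most $\Delta$ decomposes into at most $(1/2+o(1))\Delta$ linear forests, as $\Delta\to\infty$.
\end{theorem}

We also use three classical sufficient conditions for a Hamiltonian cycle on $n\ge3$ vertices: minimum degree at least $n/2$ (Dirac), connectivity at least the independence number (Chv\'atal and Erd\H{o}s), and, in digraphs, all indegrees and outdegrees at least $n/2$ (Ghouila-Houri). Finally, the Motzkin--Straus inequality says that $\sum_{uv\in E(H)}\mu_u\mu_v\le\frac14(\sum_v\mu_v)^2$ when $H$ is triangle-free and $\mu\ge0$.

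\section{Combinatorial embeddings and patches}\label{sec-patch}

Each edge gives two opposite arcs. A \emph{patch} in a graph is a set of arc-disjoint directed cycles of length at least $3$, called \emph{faces}. An arc is \emph{covered} if it lies on a face. The \emph{link} of $v$ is the digraph on $N(v)$ with an arc $x\to y$ for each face containing the path $yvx$. Its indegrees and outdegrees are at most $1$.

We call $v$ \emph{open} if its link has no cycle, and \emph{finished} if its link is one cycle through all of $N(v)$. If every vertex of a connected graph is finished, then the links form a rotation system, and the patch is the set of faces of an orientable cellular embedding.

An edge is \emph{free} if neither of its arcs is covered. A \emph{boundary arc} is an uncovered arc whose reverse is covered. A digraph is \emph{balanced} if indegree equals outdegree at every vertex. The uncovered arcs form a balanced digraph. So do the boundary arcs, and they contain no 2-cycle. Write $b(v)$ for the number of boundary arcs leaving $v$.

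The link of an open vertex $v$ is a union of disjoint paths. A neighbor $x$ ends a path exactly when $vx$ is uncovered, and starts one exactly when $xv$ is uncovered. The one-vertex paths correspond to the free edges at $v$, and there are $b(v)$ other paths. Adding a triangular face keeps $v$ open if one of its two edges at $v$ was free.

\begin{construction}\label{con-cone}
Let $v_0v_1\dots v_j$ be a path of boundary arcs on open vertices. Call it \emph{admissible} if, at each inner vertex $v_i$, the link path ending at $v_{i+1}$ differs from the one starting at $v_{i-1}$. Given an open vertex $f$, the \emph{apex}, joined to all the $v_i$ by free edges, the \emph{cone} over this path adds the faces $(v_{i-1},v_i,f)$ for $1\le i\le j$.
\end{construction}

A cone over an admissible path joins the two specified link paths at each inner vertex. It lengthens one link path at each of $v_0$ and $v_j$, and creates one at $f$. Thus these vertices stay open, and $b$ drops by $1$ at each inner vertex, rises by $1$ at $f$, and is otherwise unchanged. Put $\beta_0=10^{-12}$.

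\begin{lemma}\label{lem-boundary}
Let $\eta>0$ and let $n$ be large. Suppose that a patch has all its boundary arcs inside a set $V$ of $n$ open vertices, and that $b\le\beta_0n$. Let $\Phi$ be a graph of free edges on $V$ with minimum degree at least $0.99n$. Then we can add cones so that $V$ stays open and $b\le\eta n$, using at most $0.01n$ edges of $\Phi$ at each vertex and no other free edges.
\end{lemma}

\begin{proof}
We describe a round that improves $b\le\beta n$ to $b\le\beta n/2$, where $\eta\le\beta\le\beta_0$, and uses at most $500\sqrt\beta n$ edges at each vertex. Summing a geometric series then proves the lemma. In particular, any four vertices always have at least $0.9n$ common neighbors along free edges of $\Phi$.

First we reduce $\sum b(v)$. Call a vertex \emph{tired} once $\sqrt\beta n$ of its edges have been used in this round. While there is an admissible path of length $3$ with no tired vertex, cone it with an apex $f$ that is not tired and has $b(f)\le2\beta n$. Each cone uses four edges and lowers $\sum b(v)\le\beta n^2$ by $1$. Hence at most $8\sqrt\beta n$ vertices become tired and at most $n/2$ have $b>2\beta n$, so an apex always exists. Throughout, $b\le3\beta n$.

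When this stops, the number $\tau$ of boundary arcs with a tired end is at most $48\beta^{3/2}n^2$. In the digraph formed by the other boundary arcs, every arc has a tail of indegree at most $1$ or a head of outdegree at most $2$. Otherwise it would be the middle arc of an admissible path. Since the whole boundary is balanced, this digraph has at most $3n+\tau$ arcs. Thus $\sum b(v)\le100\beta^{3/2}n^2$.

Next call $v$ \emph{heavy} if $b(v)>\beta n/4$ at this moment. There are at most $400\sqrt\beta n$ heavy vertices. For each heavy $v$ in turn, cone admissible paths of length $2$ with middle vertex $v$ until $b(v)\le\beta n/4$. Use apexes $f$ that are not heavy and currently have $b(f)\le\beta n/4$. These cones preserve $\sum b(v)$, so at most $800\sqrt\beta n$ vertices are excluded as apexes. A vertex serves as an end at most once for each heavy vertex, as a middle vertex at most $3\beta n$ times, and as an apex at most $\beta n/4+1$ times. So the round uses at most $500\sqrt\beta n$ edges at each vertex, and it ends with $b\le\beta n/4+1$.
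\end{proof}

\section{A detour through fractional packings}\label{sec-frac}

A \emph{test weighting} is a function $w\colon E(G)\to[-1,2]$ whose sum on every triangle is nonnegative. We write $w^+$ and $w^-$ for its positive and negative parts, and $w(G)$ for its total. If $x\colon E(G)\to[0,1]$ is a fractional triangle cover, then $3x-1$ is a test weighting, and conversely. By linear programming duality, the waste of $G$ is therefore the maximum of $-w(G)$ over all test weightings.

\begin{lemma}\label{lem-universal}
Let $G$ have a set $A$ of $a\ge3$ universal vertices, with $|V(G)|\le3a$ and $\Delta(\overline G)<a$. Then every test weighting has $w(G)\ge-a$.
\end{lemma}

\begin{proof}
Average $w$ over the permutations of $A$. We may then assume that it takes a single value $z$ inside $A$, and a single value $y_v$ on the edges from $v\notin A$ to $A$. We have $z\ge0$, $y_v\ge-z/2$, and $w(uv)\ge-y_u-y_v$ for each edge $uv$ of $G'=G-A$.

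Let $B=\{v:y_v<0\}$, and let $F$ be the graph of negative edges of $G'$. Then $F$ is triangle-free and has no edge inside $B$. Write $S_u=N_F(u)$ and $s_u=|S_u|$, and let $P=\{u:s_u>a\}$. If $u\in P$ and $v\in S_u$, then $S_u$ and $S_v$ are disjoint, so $s_v<a$. In particular, $P$ is independent in $F$.

For each $u\in P$, give weight $1/s_u$ to every triangle $uvv'$ with $v,v'\in S_u$. Let $\ell$ be the resulting load. An edge $vv'\notin F$ with positive load has $\ell(vv')\le s_v/a\le1$. For $u\in P$ and $v\in S_u$, the vertex $v$ has at least $s_u-a$ neighbors in $S_u$, so $0\le1-\ell(uv)\le a/s_u$.

Put $L(e)=1-\ell(e)$ if $e$ belongs to $F$ or lies inside $B$, and $L(e)=0$ for the other edges of $G'$. Let $L(v)$ be the sum of $L$ over the edges at $v$. Then $L(v)\le a$ for $v\notin B$, and
$$w(G')\ge\sum_e(1-\ell(e))w(e)\ge\sum_eL(e)w(e)\ge-\sum_vL(v)y_v.$$
Consequently,
$$w(G)\ge\binom a2z+\sum_v(a-L(v))y_v\ge\binom a2z-\frac z2\sum_{v\in B}(a-L(v))^+.$$
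Since $z\le2$, it suffices to show that the last sum is at most $a^2$. This is clear if $|B|\le a$.

Otherwise, write $|B|=(1+x)a$ and $|P|=\pi a$, with $0<x\le1$. At most $(1-x)a$ vertices of $G'$ lie outside $B$. Hence $P\cap B=\emptyset$ and $\pi\le1-x$. As $S_u$ avoids $P$, each $u\in P$ satisfies
$$\sigma_u:=|S_u\cap B|\ge(x+\pi)a.$$

Fix $v\in B$, and suppose that it has $Da$ neighbors in $B$, so $D\ge x$. For $u\in P$ with $v\in S_u$, let $j_u$ be the number of neighbors of $v$ in $S_u\cap B$. The triangles chosen at $u$ put a total load of $j_u/s_u$ on the edges from $v$ to $B$, while $L(uv)\ge(\sigma_u-j_u)/s_u$. Using $j_u\le\min\{Da,\sigma_u\}$ and $s_u>a$, we get
$$\frac{L(v)}a\ge D-\frac1a\sum_u\frac{(2j_u-\sigma_u)^+}{s_u}\ge D-\pi\min\{D,(2D-x-\pi)^+\}.$$
If $D\ge x+\pi$, the right side is at least $(x+\pi)(1-\pi)\ge x$. For $x\le D\le x+\pi$, it is at least the smaller of $D$ and the linear function $D-\pi(2D-x-\pi)$. At the two ends of this interval, that function equals $x-\pi(x-\pi)\ge x-x^2/4$ and $(x+\pi)(1-\pi)\ge x$. In all cases,
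$$L(v)/a\ge x-x^2/4\ge x/(1+x).$$
The sum in question is thus at most $|B|a/(1+x)=a^2$.
\end{proof}

\begin{lemma}\label{lem-alpha}
Let $G$ have $n$ vertices and $\alpha(G)\le2$. Let $A$ be a possibly empty set of universal vertices, and let $E_A$ be the set of edges meeting $A$. Then every test weighting satisfies
$$w^-(G)\le w^+(G)-\tfrac12w^+(E_A)+n.$$
\end{lemma}

\begin{proof}
Let $\theta(e)=1/2$ for $e\in E_A$, and $\theta(e)=1$ for the other edges. Apply the Motzkin--Straus inequality to the complement of $G-A$, and add the terms from $E_A$. For every $\mu\ge0$, this gives
\begin{equation}\label{eq-ms}
\sum_{vv'\in E(G)}\theta(vv')\mu_v\mu_{v'}\ge\frac14\Big(\sum_v\mu_v\Big)^2-\frac12\sum_v\mu_v^2.
\end{equation}

Fix $0<t\le1$. Let $F$ be the graph of edges with $w\le-t$, and let $s_v$ denote its degrees. If the ends of an edge $vv'$ have a common neighbor in $F$, then $w(vv')\ge2t$. They have at most $\sqrt{s_vs_{v'}}$ such neighbors. For each $u$, apply \eqref{eq-ms} with $\mu_v=s_v^{-1/2}$ on $N_F(u)$ and $\mu_v=0$ elsewhere. Summing over $u$ gives
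$$\sum_{e:\,w(e)\ge2t}\theta(e)\ge\frac14\sum_uX_u^2-\frac n2,\qquad\text{where }X_u=\sum_{v\in N_F(u)}s_v^{-1/2}.$$
Since $X_u^2\ge2\sqrt{s_u}X_u-s_u$, we have
$$\sum_uX_u^2\ge2\sum_{uv\in E(F)}\left(\sqrt{s_u/s_v}+\sqrt{s_v/s_u}\right)-2|E(F)|\ge2|E(F)|.$$
Hence $|E(F)|\le n+2\sum_{w(e)\ge2t}\theta(e)$. Integrating over $t$ proves the lemma.
\end{proof}

\begin{remark}
With $A=\emptyset$, the lemma says that a graph with $\alpha(G)\le2$ has waste at most $n$. Together with Theorem \ref{thm-pack}, this strengthens Tyomkyn's result \cite{Tyomkyn} that such a graph has $n^2/12-o(n^2)$ edge-disjoint triangles.
\end{remark}

We need these estimates after some edges have been set aside. A \emph{$\delta$-thinning} of $G$ is a graph $G-Q$ with the following properties:
\begin{itemize}
\item the deleted graph $Q$ has maximum degree at most $\delta n$;
\item for some set $W$ of at most $\delta n$ universal vertices, $Q$ contains every edge inside $W$, and at most $n$ edges of $Q$ avoid $W$.
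\end{itemize}
A graph on $n$ vertices is \emph{$\kappa$-good} if its waste is at most $n^{7/4}$ and each neighborhood induces a graph with a spanning regular subgraph of degree at least $\kappa n$. By Theorem \ref{thm-dross} and repeated use of Dirac's theorem, large graphs with minimum degree at least $0.98n$ are $0.1$-good.

\begin{proposition}\label{prop-good}
Let $G$ be as in Theorem \ref{thm-main}, and let $\delta$ be small in terms of $\eps$. For large $n$, every $\delta$-thinning $\Gamma$ of $G$ is $(\eps/25)$-good.
\end{proposition}

\begin{proof}
Let $A$ be the set of nearly universal vertices in case (i), and of universal vertices in case (ii). Every vertex has at most $\sqrt n$ non-neighbors in $A$.

Fix a vertex $x$, and remove Hamiltonian cycles from $\Gamma[N_\Gamma(x)]$ until their union has degree at least $\eps n/25$. Before each removal, $Q$ and the earlier cycles together have maximum degree at most $\eps n/20$. So any two vertices of the remaining graph have at least $|A|-\eps n/5$ common neighbors in it. Its independence number is at most $\Delta(\overline G)+\eps n/20+1$ in case (i), and at most $2(\eps n/20+1)$ in case (ii). The Chv\'atal--Erd\H{o}s condition therefore supplies the next cycle. This gives the required regular subgraphs.

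Now let $w$ be a test weighting of $\Gamma$. Form $G_0$ from $G-W$ by making the vertices of $A\setminus W$ universal. At most $n+n^{3/2}$ edges of $G_0$ are missing from $\Gamma$. Giving them weight $2$ yields a test weighting of $G_0$. We claim that
\begin{equation}\label{eq-robust}
w(G_0)\ge\frac{\eps^2}{20}w^+(G_0)-n.
\end{equation}

In case (i), choose a random set $X$ of $\lfloor\eps n/4\rfloor$ vertices of $G_0$, and delete the positive edges inside $X$. Lemma \ref{lem-universal} applies to the resulting graph, with the universal set $A\setminus(W\cup X)$. Hence $w(G_0)\ge w^+(G_0[X])-n$, and taking expectations gives \eqref{eq-robust}.

In case (ii), put $A'=A\setminus W$. Each negative edge forms a triangle with at least $|A'|-2\ge\eps n/2$ vertices of $A'$. Summing over these triangles gives $(\eps n/2)w^-(G_0)\le2n\,w^+(E_{A'})$. Lemma \ref{lem-alpha} now yields $(1+\eps/8)w^-(G_0)\le w^+(G_0)+n$, which implies \eqref{eq-robust}.

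Finally, let $x\in W$. Its neighborhood in $\Gamma$ lies in $G_0$. Sum the triangle inequalities for $x$ and the edges of the regular subgraph found above. This shows that the edges at $x$ have total weight at least $-25w^+(G_0)/(\eps n)$. If $25\delta/\eps\le\eps^2/20$, then \eqref{eq-robust} gives $w(\Gamma)\ge-3n-2n^{3/2}\ge-n^{7/4}$.
\end{proof}

\section{Orientable constructions}\label{sec-orient}

We first cover almost all arcs. We then move the uncovered arcs into a set of bounded size, where a gadget prepared in advance absorbs them.

\begin{lemma}\label{lem-bulk}
Let $\eta,\kappa>0$ and let $n$ be large. Every $\kappa$-good graph $\Gamma$ on $n$ vertices has a patch of triangles in which each vertex is open and is the tail of at most $\eta n$ uncovered arcs.
\end{lemma}

\begin{proof}
Fix an odd $s\ge10/\eta$. The standard triangular embedding of $K_{s,s,s}$ has faces $(x_i,y_j,z_l)$ for $i+j+l=0$ and $(z_l,y_j,x_i)$ for $i+j+l=1$, with indices in $\Z_s$. Each link is a single cycle. Remove the faces $(x_i,y_i,z_{-2i})$, which partition the vertices. In the resulting \emph{block}, each vertex is open and is the tail of one uncovered arc.

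Put $\rho=\eta/10$, and let $\xi$ be small in terms of $\eta$ and $\kappa$. By Theorem \ref{thm-pack}, edge-disjoint blocks contain all but $\xi^2n^2$ edges of $\Gamma$. Let $X$ be the set of vertices incident with more than $\xi n$ of the other edges, so $|X|\le2\xi n$. For $x\in X$, let $H_x$ be a spanning regular subgraph of $\Gamma[N(x)]$ of degree $r_x\ge\kappa n$.

Discard each block, and each edge in no block, independently with probability $\rho$. Let $\Gamma_0$ consist of the discarded edges. By Hoeffding's inequality, we may assume that $\Delta(\Gamma_0)\le2\rho n$ and that all degrees in each $H_x\cap\Gamma_0$ are $(1\pm\xi)\rho r_x$. Take the faces of the retained blocks that avoid $X$. A vertex outside $X$ is now the tail of at most
$$\xi n+n/(2s)+2\rho n+2|X|\le\eta n$$
uncovered arcs.

We treat the vertices $x\in X$ in turn. From $H_x\cap\Gamma_0$, delete the edges that meet $X$ or were used for an earlier vertex. These number at most $2|X|n$. By Theorem \ref{thm-alon}, the remaining edges contain a linear forest with at least
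$$|N(x)|-3\xi n-4|X|/(\rho\kappa)\ge|N(x)|-\eta n$$
edges. Direct its paths, and add the face $(x,v,v')$ for each of its arcs $vv'$. All vertices stay open, and $x$ is the tail of at most $\eta n$ uncovered arcs.
\end{proof}

For the rest of this section, $G$ is as in Theorem \ref{thm-main}. We choose $\delta,\lambda,1/q,\eta,1/u_0$ in this order, each sufficiently small in terms of $\eps$ and the earlier constants, with $q$ prime. Then we take $n$ large.

Choose nested sets $V(G)=U_0\supset U_1\supset\dots\supset U_\ell$, where $U_1$ consists of universal vertices, $|U_{i+1}|=\lfloor\lambda|U_i|\rfloor$, and $u_0\le|U_\ell|\le2u_0/\lambda$. Put $U=U_\ell$ and $U_{\ell+1}=\emptyset$. Fix a projective plane of order $q$, and partition the layers $U_i\setminus U_{i+1}$ in two ways:
\begin{itemize}
\item For $i\ge1$, split the layer as evenly as possible into \emph{groups} indexed by the points.
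\item For $i<\ell$, split the layer into \emph{classes} indexed by the lines. Make each class contain at most a $2/q^2$ fraction of the layer, and of each group in it.
\end{itemize}
For $i<\ell$ and $x\in U_i\setminus U_{i+1}$, let $R(x)$ be the union of the groups in $U_{i+1}\setminus U_{i+2}$ whose points lie on the line of $x$. The edges from $x$ to $R(x)$ are \emph{reserved at level $i$}.

\begin{lemma}\label{lem-cover}
Let $G^*$ be obtained from $G$ by deleting at most $\sqrt n$ edges. Let $\mathcal F$ be a set of vertex-disjoint faces in $G^*$ with at most $\sqrt n$ edges in total. Suppose that no edge of either kind is reserved or lies inside $U_1$. Then we can add triangles to $\mathcal F$ so that the vertices outside $U$ are finished, those in $U$ are open, and the uncovered arcs form a connected digraph on $U$.
\end{lemma}

\begin{proof}
We maintain the following properties for $i=0,\dots,\ell$:
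\begin{itemize}
\item[(V1)] The vertices outside $U_i$ are finished, and those in $U_i$ are open.
\item[(V2)] Edges inside $U_{i+1}$, and edges reserved at level $i$ or later, are free.
\item[(V3)] Each vertex of $U_i$ meets at most $\beta_0|U_i|$ non-free edges inside $U_i$.
\end{itemize}
They hold for $i=0$, and for $i=\ell$ they imply the lemma.

Suppose that they hold for some $i<\ell$. Write $V=U_i$, $W=U_{i+1}$ and $N=|V|$. Each group in $W\setminus U_{i+2}$ has at least $\lambda N/(3q^2)$ vertices. Each vertex of $W$ lies in $R(x)$ for at most $3N/q$ vertices $x\in V\setminus W$. Let $\Phi$ consist of the free edges in $V$ that are neither inside $W$ nor reserved.

\emph{Step 1.} If $i=0$, then $b\le1$ and $\Phi$ is a $\delta$-thinning of $G$, so $\Phi$ is $(\eps/25)$-good. If $i\ge1$, then $\Phi$ has minimum degree at least $0.99N$. In this case we first apply Lemma \ref{lem-boundary} to get $b\le\eta N$, and the edges of $\Phi$ that stay free form a $0.1$-good graph.

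In either case, apply Lemma \ref{lem-bulk} to the good graph. The new faces share no edge with the old ones, so $V$ stays open. Call an uncovered arc \emph{leftover} if it is neither inside $W$ nor on a reserved edge. Each vertex is the tail of at most $2\eta N$ leftover arcs, and the head of equally many.

\emph{Step 2.} We cover each leftover arc $xy$ by a face $(x,y,f)$. Pick a group in $W\setminus U_{i+2}$ that lies in $R(v)$ for each end $v$ of the arc outside $W$. This is possible because any two lines meet. Choose $f$ in this group so that $xf$ and $yf$ are free edges not reserved at level $i+1$, and so that $f$ has been chosen fewer than $\sqrt\eta N$ times.

At most $2\sqrt\eta N$ vertices reach this limit, and the step uses at most $3\sqrt\eta N$ free edges at each vertex. The reservations at level $i+1$ exclude at most a $3/q$ fraction of the group. Since $\eta$ is small, a suitable $f$ always exists. The vertices of $V$ stay open.

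\emph{Step 3.} We finish the vertices $x\in V\setminus W$ one at a time. Every link path at $x$ now has both ends in $R(x)$, and all but $4\eta N$ vertices of $R(x)$ are one-vertex paths. Form a digraph whose nodes are these paths. Put an arc from $P$ to a different path $P'$ if the last vertex $v$ of $P$ and the first vertex $v'$ of $P'$ lie in different groups and $vv'$ is a free edge. A Hamiltonian cycle in this digraph gives faces $(x,v,v')$ that finish $x$. Each of them uses its own free edge $vv'$, so $W$ stays open.

Two points lie on only one line. So in this step, edges between different groups of $R(x)$ are used only for vertices in the class of $x$. Those vertices use at most $4N/q^2$ edges at any vertex. Every indegree and outdegree in the digraph is therefore at least
$$(1-2/q)|R(x)|-4\eta N-3\sqrt\eta N-4N/q^2\ge|R(x)|/2,$$
because $|R(x)|\ge\lambda N/(3q)$. There are at most $|R(x)|$ nodes, so Ghouila-Houri's theorem gives the cycle.

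Properties (V1) and (V2) now hold for $i+1$. Each vertex of $W$ meets at most $3\sqrt\eta N+6N/q\le\beta_0|W|$ non-free edges inside $W$, which is (V3).
\end{proof}

We turn to the absorber. For each ordered pair $(x,y)$ of distinct vertices of $U$ and each $c\in\Z_3$, take a new vertex $t^c_{xy}$. Let $T_c$ be the set of these vertices with superscript $c$, and let $T=T_0\cup T_1\cup T_2$. The digraph $D$ on $U\cup T$ consists of the arcs $y\to t^c_{xy}\to x$, together with all arcs from $T_c$ to $T_{c+1}$. It is balanced, it has no 2-cycle, and its number of arcs is divisible by $3$.

\begin{lemma}\label{lem-decompose}
Let $J$ be a connected balanced digraph on $U$ whose number of arcs is divisible by $3$. Then $D\cup J$ decomposes into directed triangles, each containing at most one arc of $J$.
\end{lemma}

\begin{proof}
Color the arcs of an Euler tour of $J$ cyclically by $0,1,2$. For each arc $xy$ of color $c$, take the triangle $(x,y,t^c_{xy})$. At each $x\in U$, the unused arcs to $T_c$ and the unused arcs from $T_{c+1}$ are now equal in number. Pair them, and complete each pair to a triangle with an arc from $T_c$ to $T_{c+1}$. Each vertex of $T$ loses at most one incoming and one outgoing arc inside $T$, so these triangles are arc-disjoint. What remains is a balanced digraph on $T$. Theorem \ref{thm-latin} decomposes it into triangles, which are necessarily directed.
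\end{proof}

These triangles may leave a link with several cycles, so we also need a way of merging cycles. Direct the edges of an octahedron cyclically between its parts $\{a_0,a_1\}$, $\{b_0,b_1\}$, $\{c_0,c_1\}$. The twelve arcs are covered by the four faces $(a_i,b_j,c_l)$ with $i+j+l$ even, and also by the four with odd sum. A \emph{flip} replaces the first set of faces by the second. At each of the six vertices, it exchanges the heads of a pair of link arcs.

A \emph{switch} consists of seven such octahedra, indexed by the vertices of $K_7$ minus an edge. Two octahedra share one \emph{inner} vertex if their indices are adjacent, and all twenty inner vertices are distinct. Two of the octahedra have one further vertex each, called a \emph{terminal}. We allow the terminals to coincide. The octahedra are edge-disjoint in either case. To \emph{flip a switch} is to flip all seven octahedra.

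\begin{construction}\label{con-absorber}
Starting from the underlying graph of $D$, build a graph with a patch, the \emph{absorber}, as follows.
\begin{itemize}
\item[(A1)] For each arc $xy$ of $D$, add a face $(y,x,f)$ with a new vertex $f$. If $v$ has outdegree $d_v$ in $D$, then its link now has $d_v$ \emph{entry} arcs, starting at its in-neighbors, and $d_v$ \emph{exit} arcs, ending at its out-neighbors.
\item[(A2)] Give each $v\in U\cup T$ the \emph{slots} $(v,1),\dots,(v,d_v)$, and list the slots of all vertices in one sequence. For any two consecutive slots, add a switch with new inner vertices and with one terminal at the vertex of each slot. Each slot thereby receives one or two pairs of link arcs.
\item[(A3)] Join link paths by cones over paths of length $2$, each with a new apex. At an inner vertex with pairs $\{e_1,e_2\}$ and $\{e'_1,e'_2\}$, form one path in the order $e_1,e'_1,e_2,e'_2$. At $v\in U\cup T$, form $d_v+1$ paths, the \emph{tracks} $0,\dots,d_v$. Track $j$ contains, in order, the $j$th entry arc, one arc from each pair of slot $(v,j)$, one arc from each pair of slot $(v,j+1)$, and the $j$th exit arc. Items that do not exist are omitted. Two pairs of the same slot appear in the same order on both of their tracks.
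\end{itemize}
\end{construction}

A cone in (A3) only lengthens link paths at the two ends of its base, so the joins can be made in any order. None of them covers an arc of $D$. The absorber has bounded size and has no edge inside $U$.

Each vertex outside $U\cup T$ has a single link path. At an inner vertex, flipping the switch exchanges heads in two interlaced pairs. This again gives a single path, with the same ends. So a flip affects the cycle structure of links only at its terminals.

Apart from the arcs of $D$, each absorber vertex meets one incoming and one outgoing boundary arc. At a vertex of $U\cup T$, these correspond to the ends of track $0$. These arcs form vertex-disjoint directed cycles, which we call the \emph{rim}.

\begin{theorem}\label{thm-orient}
Let $G$ be as in Theorem \ref{thm-main}, with $n$ large. Let $\mathcal C$ consist of at most three disjoint cycles on universal vertices, each of length at most $8$. Let $G^-$ be obtained from $G$ by deleting any set of chords of these cycles. Suppose that
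$$\varphi=\frac13\Big(2|E(G^-)|-\sum_{C\in\mathcal C}(|C|-3)\Big)$$
is an integer and that $n-|E(G^-)|+\varphi$ is even. Then $G^-$ has an orientable cellular embedding in which the cycles of $\mathcal C$ bound faces and all other faces are triangles.
\end{theorem}

\begin{proof}
Direct the cycles of $\mathcal C$, and choose $U_1$ disjoint from them. Place the absorber on $U$ and on universal vertices outside $U_1$ and $\mathcal C$. Obtain $G^*$ from $G^-$ by deleting the absorber edges that are not on the rim. Apply Lemma \ref{lem-cover}, with $\mathcal F$ consisting of $\mathcal C$ and the reversed rim cycles. Let $J$ be the resulting digraph of uncovered arcs.

Now replace the reversed rim cycles by the faces of the absorber. This gives a patch in $G^-$ whose uncovered arcs are $D\cup J$. Every vertex outside $U\cup T$ is finished, since at such a vertex we have at most replaced one link arc by a path through the restored neighbors. As $\varphi$ is an integer, the number of arcs of $J$ is divisible by $3$. Add the triangles from Lemma \ref{lem-decompose}. All arcs are now covered, by $\varphi$ faces in total.

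Let $v\in U\cup T$, and let $c_v$ be the number of cycles in its link. We claim that each of these cycles contains a track. At $v$, every triangle from Lemma \ref{lem-decompose} uses an edge of $D$, whose other end lies on a track. So a cycle with no track would use only link arcs from the patch in $G^*$, and would avoid the arc given by the reversed rim. But the link in $G^*$ is either acyclic or a single cycle through that arc. This proves the claim.

Form a multigraph on the link cycles at $v$ in which slot $(v,j)$ joins the cycles containing tracks $j-1$ and $j$. By the claim, it is connected. Mark the $c_v-1$ slots of a spanning tree. Exchanging the heads of two arcs on different cycles merges those cycles. Hence one exchange at each marked slot finishes $v$.

Splitting each $v\in U\cup T$ into $c_v$ vertices turns the patch into a disjoint union of closed orientable surfaces. Its Euler characteristic is
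$$n+\sum_v(c_v-1)-|E(G^-)|+\varphi,$$
and this is even. So the total number of marked slots is even. Flip every switch that has an odd number of marked slots before it in the sequence of (A2). Each marked slot then undergoes exactly one exchange, and each unmarked slot undergoes none or two. Two exchanges at one slot merely swap the segments between its two pairs. The vertices of $U\cup T$ are therefore finished, and all other vertices stay finished.
\end{proof}

\section{Adding crosscaps}\label{sec-crosscap}

The five triangles $\{i,i+1,i+2\}$ on $\Z_5$ form a M\"obius band. Its boundary is a pentagon, and its interior edges are the five chords of that pentagon. This lets us derive both genus formulas from Theorem \ref{thm-orient}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
In the orientable case, put $g=2\lceil(m-3n+6)/6\rceil$ and $j=0$. In the nonorientable case, put $g=\lceil(m-3n+6)/3\rceil$, and choose $j\in\{1,2\}$ with $j\equiv g\pmod2$. In both cases, $t=3n-6+3g-m$ lies between $0$ and $5$.

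Let $\mathcal C$ consist of a cycle of length $3+t$ and $j$ pentagons, all disjoint and on universal vertices. Obtain $G^-$ by deleting the $5j$ chords of these $j$ pentagons. Then
$$\varphi=2n-4+2g-t-4j\qquad\text{and}\qquad n-|E(G^-)|+\varphi=2-(g-j).$$
Theorem \ref{thm-orient} gives an orientable embedding of $G^-$ of Euler genus $g-j$. Replacing each of the $j$ pentagonal faces by a M\"obius band restores the chords. The result is an embedding of $G$ of Euler genus $g$, which is nonorientable exactly when $j>0$.
\end{proof}

\section{Critical graphs}\label{sec-critical}

The structure that we need comes from one classical theorem.

\begin{theorem}[Gallai \cite{Gallai}]
A $k$-critical graph with connected complement has at least $2k-1$ vertices.
\end{theorem}

Let $G$ be $k$-critical with $n=k+p$ vertices, and put $d=2k-n=k-p$. The components of $\overline G$ express $G$ as a join of $k_i$-critical graphs on $n_i=k_i+p_i$ vertices, where $\sum k_i=k$ and $\sum p_i=p$. Let $p_1$ be the largest $p_i$.

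Gallai's theorem gives $n_i\ge2k_i-1$, so there are at least $d$ components. A component with more than one vertex has $k_i\ge3$, and hence $p_i\ge2$ and $n_i\ge5k_i/3$. The number $a$ of universal vertices therefore satisfies
\begin{equation}\label{eq-a}
a\ge(5k-3n)/2.
\end{equation}
A $k_i$-critical graph has minimum degree at least $k_i-1$. So the $i$th component of $\overline G$ has maximum degree at most $p_i$, and it has at most $2p_i+1$ vertices. Thus $2|E(\overline G)|\le2p_1p+p$. Since $n^2=2k^2+2p^2-d^2$, this gives
\begin{equation}\label{eq-m}
2m\ge2k^2-d^2+2p(p-p_1)-n-p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-critical}]
In case (a), inequality \eqref{eq-a} gives $a\ge k/4$. At most $\sqrt n$ components of $\overline G$ have more than $\sqrt n$ vertices, so at least $d-\sqrt n$ vertices are nearly universal. Moreover,
$$d-\Delta(\overline G)\ge d-p=3k-2n\ge2\eps k\qquad\text{and}\qquad d-n/3=\tfrac23(3k-2n)\ge\tfrac43\eps k.$$
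Theorem \ref{thm-main}(i) applies, with a smaller $\eps$.

In case (b), the bound $2m\ge(k-1)n$ gives $d\ge\eps k$ for large $k$. If $n\le1.6k$, then $a\ge k/10$ by \eqref{eq-a}. Otherwise $d<2p/3$, and \eqref{eq-m} gives $2p(p-p_1)\le d^2$. The number of components with more than one vertex is then at most $1+(p-p_1)/2\le1+d/6$, so $a\ge5d/6-1$. Either way, Theorem \ref{thm-main}(ii) applies, with a smaller $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-surface}]
Inequality \eqref{eq-euler} is necessary. Suppose that it holds, and write $h=h(g)$. Since $6g\le h^2$, we have $(k-1)n\le2m\le6n+h^2$. Hence $n=O(k)$ and $2m\le h^2+O(k)$.

In case (b), it follows that $m\le(1-\eps')k^2$ for some $\eps'>0$ depending only on $\eps$. So Theorem \ref{thm-critical}(b) applies. In case (a), we similarly get $2m\le(7/4-\eps')k^2$. Then $d>0$, and \eqref{eq-m} gives $d^2\ge(1/4+\eps'/2)k^2$. Since $n=2k-d$, Theorem \ref{thm-critical}(a) applies. In both cases $G$ is Euler-tight, so it embeds.
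\end{proof}

It remains to give the extremal examples.

\begin{proposition}\label{prop-sharp}
Each of the following holds for infinitely many $k$.
\begin{itemize}
\item[(a)] There is a $k$-critical graph with $n=(3k+23)/2$ and $m=k^2+O(k)$ that meets neither Euler lower bound.
\item[(b)] There is a $k$-critical graph with independence number $2$ and $m=k^2-k-1$ that meets neither Euler lower bound.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), let $M$ be the Mycielskian of $K_r$. It consists of a clique $x_1,\dots,x_r$, an independent set $y_1,\dots,y_r$, the edges $x_iy_j$ for $i\ne j$, and a vertex $z$ adjacent to all the $y_i$. This graph is $(r+1)$-critical. So $G=K_{r-24}+M$ is $k$-critical for $k=2r-23$, and it has the stated size.

In any cellular embedding of $G$, at least $24$ corners at $z$ lie between two of the $y_i$. None of these corners is in a triangular face. A face of length $l\ge4$ has at most $4(l-3)$ corners, so the excess is at least $6$. Thus neither bound is met.

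For (b), take the Haj\'os join of two copies of $K_k$, with $k\equiv2\pmod3$. It is $k$-critical, and it arises from a 5-cycle by replacing the vertices with cliques of sizes $1,1,k-2,1,k-2$. Here $n=2k-1$ and $m-3n+6\equiv4\pmod6$. By \eqref{eq-excess}, meeting either bound requires a cellular embedding of excess at most $2$.

The edge between the first two cliques lies on no cycle of length less than $5$. So it lies either on two faces of length at least $5$, or twice on one face of length at least $6$. The excess is therefore at least $3$.
\end{proof}

For either example, take the smallest orientable or nonorientable surface allowed by \eqref{eq-euler}. It has $h(g)=\sqrt2\,k+O(1)$, and the graph does not embed in it. So neither constant in Theorem \ref{thm-surface} can be lowered below $1/\sqrt2$. The corner count in (a), applied at a universal vertex of $K_n-K_r$ with $r\ge n/2+12$, also shows that the constant $1/2$ in Corollary \ref{cor-join} is optimal.

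\section{Conclusion}

On large surfaces, Euler's inequality alone decides which $k$-critical graphs embed when $k\ge0.756h(g)$. Measured by the number of vertices, the range in which critical graphs are Euler-tight ends at $(3/2+o(1))k$. Our proof rests on regularity-based packing theorems and gives no reasonable value for the smallest admissible genus. It therefore does not replace Sun's results on small surfaces.

We were not able to close the gap between $1/\sqrt2\approx0.707$ and $2/\sqrt7\approx0.756$ for arbitrary critical graphs. That would follow from a positive answer to the next question.

\begin{question}
For fixed $\eps>0$ and large $k$, is every $k$-critical graph with at most $(1-\eps)k^2$ edges Euler-tight?
\end{question}

The graphs left open have independence number at least $3$ and between roughly $3k/2$ and $2k$ vertices. The proof of Theorem \ref{thm-critical}(b) shows that they still have linearly many universal vertices. Sections \ref{sec-orient} and \ref{sec-crosscap} use nothing else about $G$ except Proposition \ref{prop-good}, so it would be enough to extend that proposition to these graphs.

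\end{document}
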